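\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Covariance-Based Activity Detection in Cooperative Multi-Cell Massive MIMO: Optimal Scaling Law and Exact Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how many active devices the covariance-based maximum likelihood estimator can identify in a cooperative massive MIMO network as the number of antennas grows. The network has $B$ cells, $N$ devices per cell, and random signature sequences of length $L$. For path-loss exponents $\gamma>2$, the best known guarantee allows order $L^2/\log^2(eBN/L^2)$ active devices per cell. We improve this to order $L^2/\log(e+N/L^2)$ whenever $BN\le e^{cL}$, which removes both the square and the dependence on $B$. We prove a matching converse, and show that for $\gamma\le2$ no law independent of $B$ holds for all device placements. For fixed $B$ and $N$ proportional to $L^2$, we then determine the exact phase transition for arbitrary nondegenerate fading coefficients. When activity is independent of the fading, the multi-cell threshold is never better than the single-cell threshold. It is generically strictly worse, but only by a bounded factor when $\gamma>2$. All results hold for both spherical and finite-alphabet sequences.
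\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} massive machine-type communication, a cellular network serves a large population of devices, few of which transmit at any one time. Each active device announces itself with a preassigned signature sequence, and the network must decide which sequences were sent. When the base stations (BSs) have many antennas, this can be done by maximum likelihood estimation (MLE) from the sample covariance matrices of the received signals~\cite{hjc}. The appeal of this covariance-based approach is that sequences of length $L$ can separate nearly $L^2$ active devices~\cite{fengler,chen22}.

Consider $B$ cooperating cells, each with $N$ devices of which $K$ are active. Chen, Sohrabi, and Yu~\cite{csy} observed numerically that the phase transition of the MLE is approximately that of a single cell, and argued that the required sequence length does not depend on $B$. Wang, Liu, Wang, and Yu~\cite{wlwy} proved that, for path-loss exponents $\gamma>2$, the MLE is consistent with high probability if
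\begin{equation}\label{eq:old}
K\le cL^2/\log^2(eBN/L^2).
\end{equation}
To our knowledge this is the best known guarantee. It leaves open whether the square is needed, whether $B$ must appear, whether $\gamma>2$ can be dropped, and where exactly the transition lies.

This paper addresses all four questions. We show that the correct law for $\gamma>2$ is
\begin{equation}\label{eq:new}
K\asymp L^2/\log(e+N/L^2),
\end{equation}
and that the assumption on $\gamma$ cannot be removed. For fixed $B$ and $N\asymp L^2$, we locate the transition exactly.

\subsection{Related Works}

The squared logarithm in~\eqref{eq:old} is already present in the single-cell results~\cite{fengler,chen22,fj}. It comes from the restricted isometry property (RIP) of matrices with sub-exponential columns~\cite{alpt}. Luo, Ma, Xu, and Wang~\cite{luo} derived a precise single-cell curve for a rotationally invariant surrogate model and conjectured that it applies to actual sequences. Their version of the problem has no upper bound on the activity variables, so their curve differs from the one found here. Table~\ref{tab} compares these results with ours.

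\begin{table}[h]
\centering
\caption{Results on the Consistency of the Covariance-Based MLE.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Scenario & Result & Reference\\\hline
Single-cell & $K\lesssim L^2/\log^2(eN/L^2)$ suffices & \cite{fengler,chen22}\\
Single-cell & Exact curve for a surrogate model & \cite{luo}\\
Multi-cell & Numerical phase transition & \cite{csy}\\
Multi-cell, $\gamma>2$ & $K\lesssim L^2/\log^2(eBN/L^2)$ suffices & \cite{wlwy}\\\hline
Multi-cell, $\gamma>2$ & $K\lesssim L^2/\log(e+N/L^2)$ suffices and is optimal & This paper\\
Multi-cell, $\gamma\le2$ & No law independent of $B$ for all placements & This paper\\
Fixed $B$, general fading & Exact phase transition & This paper\\\hline
\end{tabular}
\end{table}

Our proofs use several ideas from elsewhere. The cell-by-cell balance argument behind Theorem~\ref{th:law} refines that of~\cite{wlwy}. Our treatment of very sparse vectors is a subspace analogue of the expander argument in~\cite{berinde}. The converse uses the principle that a random polytope contains a floating body; see~\cite{guedon}.

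The exact threshold relies on Gordon's comparison method~\cite{gordon}, of which~\cite{akh} gives a different extension, and on the free-energy approach to universality~\cite{ms,bm}. The passage from approximate to exact separation is in the spirit of~\cite{mrss}. We also draw on recent solutions of the ellipsoid fitting conjecture. We take from Misiakiewicz and Wen~\cite{mw} the idea of keeping a low-rank part of a matrix and Gaussianizing only its bulk. Koehler and Sohn~\cite{ks} use nuclear-norm lower bounds for sums of order $L^2$ rank-one matrices, treating sparse and spread coefficients separately, as we do for up to $e^{cL}$ matrices.

\subsection{Main Contributions}

\begin{itemize}
\item \textit{Statistical properties.} We prove a weighted null space property (NSP) with a single logarithm (Theorem~\ref{th:nsp}). The proof measures sums of rank-one matrices in the nuclear norm and does not use the RIP.
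\item \textit{Optimal scaling law.} We prove the sufficiency of~\eqref{eq:new} for all device placements and all activity patterns (Theorem~\ref{th:law} and Corollary~\ref{cor:law}). We show that neither the order nor the range of $\gamma$ can be improved (Theorem~\ref{th:conv}).
\item \textit{Exact phase transition.} We give a variational formula for the threshold of a network with a fixed number of BSs (Theorem~\ref{th:pt}) and compare it with the single-cell threshold (Corollary~\ref{cor:pt}).
\end{itemize}

\subsection{Paper Organization and Notations}

Section~\ref{sec:model} describes the model, Section~\ref{sec:main} states the results, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

We write $\|\cdot\|_\op$, $\|\cdot\|_F$, and $\|\cdot\|_*$ for the operator, Frobenius, and nuclear norms, and $\ip PQ=\tr(PQ)$ for Hermitian $P,Q$. Also, $u_\pm=\max\{\pm u,0\}$. Unless stated otherwise, $c$ and $C$ are positive absolute constants whose values may change. Throughout, $L\ge2$ and
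\[
n=BN,\qquad \ell=\log(e+N/L^2).
\]

\section{System Model and Problem Formulation}\label{sec:model}

\subsection{System Model}

The devices are indexed by $i=1,\dots,n$. Device $i$ has a sequence $s_i\in\mathbb C^L$, an activity indicator $a_i^\circ\in\{0,1\}$, and a known large-scale fading coefficient (gain) $g_{bi}>0$ to BS $b$. Its gain vector is $g_i=(g_{1i},\dots,g_{Bi})^T$. Under i.i.d.\ Rayleigh fading, the $M$ antennas of BS $b$ observe independent $\mathcal{CN}(0,\Sigma_b(a^\circ))$ vectors, where
\[
\Sigma_b(a)=\sum_i a_ig_{bi}s_is_i^H+\sigma_w^2I .
\]
The first assumption below is always in force. The second is used only where stated.

\begin{assumption}\label{as:seq}
The sequences are i.i.d.\ and uniform either on $\{(\pm1\pm\imath)/\sqrt2\}^L$ (Type~I) or on the complex sphere of radius $\sqrt L$ (Type~II).
\end{assumption}

\begin{assumption}\label{as:hex}
The cells belong to a hexagonal tiling with unit radius and have centers $z_1,\dots,z_B$. Each device lies at an arbitrary point $p_i$ of its cell other than the center, and $g_{bi}=|p_i-z_b|^{-\gamma}$.
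\end{assumption}

\subsection{Problem Formulation}

Let $\widehat\Sigma_b$ be the sample covariance matrix at BS $b$. The MLE minimizes $\sum_b[\log\det\Sigma_b(a)+\tr(\Sigma_b(a)^{-1}\widehat\Sigma_b)]$ over $a\in[0,1]^n$. Put $\sigma_i=1$ for inactive and $\sigma_i=-1$ for active devices, and define
\[
\cN=\Big\{x\in\R^n:\sum_i x_ig_{bi}s_is_i^H=0\ \ \forall b\Big\},\qquad
\cC=\{x\in\R^n:\sigma_ix_i\ge0\ \ \forall i\}.
\]

\begin{lemma}[{\cite[Theorem 3]{csy}}]
The MLE converges to $a^\circ$ as $M\to\infty$ if and only if $\cN\cap\cC=\{0\}$.
\end{lemma}

This condition is unchanged when each $g_i$ is multiplied by its own positive number, so the normalization in Assumption~\ref{as:hex} loses nothing. Let $Z_i=s_is_i^H-I$. These matrices lie in the real space $\cH$ of Hermitian matrices with zero diagonal (Type~I) or zero trace (Type~II). Its dimension $d$ is $L^2-L$ or $L^2-1$, respectively. Taking traces shows that
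\begin{equation}\label{eq:null}
x\in\cN\iff \sum_ix_ig_{bi}=0\ \text{ and }\ \sum_ix_ig_{bi}Z_i=0\quad\text{for all }b.
\end{equation}

\section{Asymptotic Detection Performance Analysis}\label{sec:main}

\subsection{Statistical Properties of Signature Sequences}

\begin{theorem}\label{th:nsp}
Let $n\le e^{cL}$, and fix weights $\omega_i\ge1$ with $\sum_{i=1}^ne^{-\omega_i}\le L^2$. With probability at least $1-e^{-cL}$, every $v\in\R^n$ with $\sum_iv_iZ_i=0$ and every index set $\cS$ satisfy
\begin{equation}\label{eq:nsp}
\|v_\cS\|_1\le \frac{C\sqrt{\max\{|\cS|,L\}}}{L}\sum_{i=1}^n\sqrt{\omega_i}\,|v_i| .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:nsp}.\end{IEEEproof}

The constant weights $\omega_i=\log(e+n/L^2)$ give the stable NSP with any parameter $\rho\in(0,1)$ and order $c\rho^2L^2/\log(e+n/L^2)$, provided this order is at least $L$. This removes one logarithm from~\cite[Theorem 1]{wlwy}. Unequal weights allow each BS to charge more for distant devices, whose gains are small. This is how $B$ disappears from the scaling law.

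\subsection{Scaling Law Analysis}

\subsubsection{Sufficient Condition}
Let $\kappa_{bj}$ be the maximum of $g_{bi}/g_{ji}$ over the devices $i$ of cell $j$. Let $\Gamma$ be a number such that, for every $b$, some ordering $j_1,\dots,j_B$ of the cells satisfies
\begin{equation}\label{eq:Gamma}
\sum_{p=1}^B\kappa_{bj_p}\sqrt{\log(ep)}\le\Gamma .
\end{equation}

\begin{theorem}\label{th:law}
Suppose that $BN\le e^{cL}$ and $\Gamma^4\max\{K,L\}\,\ell\le cL^2$. With probability at least $1-e^{-cL}$, the condition $\cN\cap\cC=\{0\}$ holds simultaneously for all activity patterns with at most $K$ active devices in each cell.
\end{theorem}

\begin{corollary}\label{cor:law}
Under Assumption~\ref{as:hex} with $\gamma>2$, there is $c_\gamma>0$, depending only on $\gamma$, such that the conclusion of Theorem~\ref{th:law} holds whenever
\[
BN\le e^{c_\gamma L}\qquad\text{and}\qquad K\le \frac{c_\gamma L^2}{\log(e+N/L^2)} .
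\]
\end{corollary}
\begin{IEEEproof}Both statements are proved in Appendix~\ref{app:law}.\end{IEEEproof}

The bound on $BN$ is not a new restriction, because~\eqref{eq:old} with $K\ge1$ already forces $\log(BN)=O(L)$. Thus Corollary~\ref{cor:law} contains~\cite[Theorem 2]{wlwy} up to the values of the constants. For example, when $N\asymp L^2$ and $B=e^{c_\gamma L/2}$, it allows order $L^2$ active devices per cell, whereas~\eqref{eq:old} allows a bounded number.

\subsubsection{Converse}

\begin{theorem}\label{th:conv}
Let $BN\le e^{cL}$ and $N\ge CL^2$. Fix a pattern with exactly $K\le N/2$ active devices in each cell. In each of the following cases, $\cN\cap\cC\ne\{0\}$ with probability at least $1-e^{-cL}$.
\begin{enumerate}
\item[(a)] $K\ell\ge CL^2$, and the devices of some cell have proportional gain vectors. This covers $B=1$, and any network with a cell whose devices share one location.
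\item[(b)] Assumption~\ref{as:hex} holds with $\gamma>0$, the devices are placed as in Appendix~\ref{app:conv}, and
\[
K\ell\, I_\gamma\ge C2^\gamma L^2,\qquad\text{where } I_\gamma=\min_b\sum_{j=1}^B(1+|z_b-z_j|)^{-\gamma}.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:conv}.\end{IEEEproof}

Part (a) shows that Corollary~\ref{cor:law} has the optimal order. For a $\sqrt B\times\sqrt B$ rhombus of cells, $I_2\ge c\log B$, and $I_\gamma\ge cB^{1-\gamma/2}$ for $\gamma<2$. Part (b) therefore shows that Corollary~\ref{cor:law} is false for every $\gamma\le2$. For $\gamma<2$, even $K=1$ can fail when $B$ is polynomial in $L$.

\subsection{Exact Phase Transition}

We now fix $B$ and let $L\to\infty$. No path-loss model is needed. The gains and the pattern are deterministic, and the gains are normalized so that $\sum_bg_{bi}=1$.

\begin{assumption}\label{as:mu}
We have $L^2/n\to\alpha\in(0,\infty)$, and the empirical distribution of the pairs $(g_i,\sigma_i)$ converges weakly to a law $\mu$. Moreover, $\mu(g^Tu=0)=0$ for every nonzero $u\in\R^B$.
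\end{assumption}

The last condition is automatic for $B=1$. It also holds under Assumption~\ref{as:hex}, for any $\gamma>0$, if the limiting distribution of the positions has a density. Indeed, the functions $|p-z_b|^{-\gamma}$ are linearly independent and real analytic away from the BSs.

Let $(g,\sigma)\sim\mu$, and let $\xi$ be an independent standard normal variable. For $t\in\R^B$ and real symmetric $B\times B$ matrices $R\succeq0$ and $\Lambda\succ0$, define
\begin{equation}\label{eq:J}
y=g^Tt+\sqrt{g^TRg}\;\xi,\qquad J(t,R,\Lambda)=\E\frac{(\sigma y)_-^2}{g^T\Lambda g},\qquad
\alpha_*(\mu)=\inf_{t,\;R\succ0}\ \sup_{\Lambda\succ0}\ \frac{J(t,R,\Lambda)}{\tr(\Lambda^{-1}R)} .
\end{equation}

\begin{theorem}\label{th:pt}
Under Assumption~\ref{as:mu}, for both types of sequences,
\[
\PP\big(\cN\cap\cC=\{0\}\big)\longrightarrow
\begin{cases}1,&\alpha>\alpha_*(\mu),\\0,&\alpha<\alpha_*(\mu).\end{cases}
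\]
\end{theorem}
\begin{IEEEproof}See Appendices~\ref{app:comp} and~\ref{app:pt}.\end{IEEEproof}

The transition is thus at $L^2/N=B\alpha_*(\mu)$. To compare networks, define
\[
\psi_\epsilon(\tau)=(1-\epsilon)\E(\xi-\tau)_+^2+\epsilon\,\E(\xi+\tau)_+^2,\qquad \delta_*(\epsilon)=\min_{\tau\in\R}\psi_\epsilon(\tau).
\]

\begin{corollary}\label{cor:pt}
Suppose that $\mu$ is as in Assumption~\ref{as:mu}, that $\sigma$ is independent of $g$, and that $\mu(\sigma=-1)=\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] If $B=1$, then $\alpha_*(\mu)=\delta_*(\epsilon)$.
\item[(b)] For every $B$, we have $B\alpha_*(\mu)\ge\delta_*(\epsilon)$.
\item[(c)] The inequality is strict if $B\ge2$, $\epsilon\ne1/2$, and no nonzero quadratic form in $g$ vanishes almost surely.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}See Appendix~\ref{app:cor}.\end{IEEEproof}

The condition on quadratic forms holds for two hexagonal cells with a density of positions. It holds for any $B$ if $g$ has a density on the simplex, as it does under log-normal shadowing. So the curves compared in~\cite{csy,wlwy} need not coincide, even asymptotically.

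They do stay comparable. An elementary computation gives $\delta_*(\epsilon)\sim2\epsilon\log(1/\epsilon)$ as $\epsilon\to0$; cf.~\cite[Proposition 1]{luo}. For hexagonal cells with $\gamma>2$ and $K/N\to\epsilon\le1/2$, Corollaries~\ref{cor:law} and~\ref{cor:pt} therefore give
\[
\delta_*(\epsilon)\le B\alpha_*(\mu)\le C_\gamma\,\delta_*(\epsilon),
\]
with $C_\gamma$ independent of $B$ and $\epsilon$.

\section{Conclusion}\label{sec:concl}

For $\gamma>2$, the covariance-based MLE identifies order $L^2/\log(e+N/L^2)$ active devices per cell in networks of up to exponential size. Both this order and the range of $\gamma$ are optimal among guarantees that hold for all placements. For fixed $B$ and $N\asymp L^2$, the exact threshold is given by~\eqref{eq:J}.

Some questions remain. We have not determined the leading constant when $B$ or $N/L^2$ grows with $L$. Our counterexample for $\gamma\le2$ puts devices very close to the BSs, and a law independent of $B$ may still hold for uniformly placed devices. Finally, all results concern the limit $M\to\infty$.

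\appendices

\section{Preliminary Estimates}

Let $w\sim\mathcal{CN}(0,I)$. We can generate $s$ as a function of $w$: for Type~I, round each coordinate to the symbol in its quadrant; for Type~II, put $s=\sqrt Lw/\|w\|_2$. Write $Z=ss^H-I$, and let $\Pi$ be the orthogonal projection onto $\cH$. For Hermitian $Q$, we have $\ip ZQ=\ip Z{\Pi Q}$ and $\|\Pi Q\|_\op\le2\|Q\|_\op$.

\begin{lemma}\label{lem:basic}
Let $Q$ be Hermitian and $W=\ip ZQ$.
\begin{enumerate}
\item[(a)] If $\|Q\|_\op\le c$, then $\E e^W\le e^{C\|Q\|_F^2}$. Hence, for all $Q$,
\[
\PP(|W|>u)\le2\exp\big(-c\min\{u^2/\|Q\|_F^2,\ u/\|Q\|_\op\}\big).
\]
\item[(b)] We have $\E W=0$, $(\E|W|^p)^{1/p}\le Cp\|Q\|_F$ for $p\ge1$, and $\E|W|\ge c\|\Pi Q\|_F$.
\item[(c)] For fixed $v\in\R^n$ and $u\ge1$, with probability at least $1-2e^{-uL}$,
\[
\Big\|\sum_iv_iZ_i\Big\|_\op\le Cu\big(\sqrt L\|v\|_2+L\|v\|_\infty\big).
\]
\end{enumerate}
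\end{lemma}
\begin{IEEEproof}
We may assume $Q\in\cH$. Then $\E[w^HQw\mid s]$ equals $(2/\pi)W$ for Type~I and $W$ for Type~II. If the eigenvalues $\lambda_k$ of $Q$ have modulus at most $1/2$, then
\[
\E e^{w^HQw}=\prod_k\frac{e^{-\lambda_k}}{1-\lambda_k}\le e^{\|Q\|_F^2}.
\]
Jensen's inequality gives (a), and the upper bound in (b) follows. Direct computation shows that $\E W^2$ is $\|Q\|_F^2$ for Type~I and $\frac L{L+1}\|Q\|_F^2$ for Type~II. Now use $\E|W|\ge(\E W^2)^{3/2}/(\E W^4)^{1/2}$.

For (c), apply Bernstein's inequality to $\sum_iv_i\ip{Z_i}{zz^H}$ for each $z$ in a $1/4$-net of the unit sphere of $\mathbb C^L$, of size at most $9^{2L}$; see~\cite{vershynin}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:nsp}}\label{app:nsp}

We may assume that $L$ is large, since otherwise a small $c$ forces $n=1$. Define the seminorm
\[
f(v)=L^{-1/2}\Big\|\sum_iv_iZ_i\Big\|_*=\max_{\|Q\|_\op\le L^{-1/2}}\sum_iv_i\ip{Z_i}Q .
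\]
It satisfies $f(v)\le2\sqrt L\|v\|_1$. Call an index set $T$ \emph{light} if $\sum_{i\in T}\omega_i\le\varepsilon L^2$, where $\varepsilon\in(0,1)$ is an absolute constant chosen in Step~III. With $\lambda=1+\log(1/\varepsilon)$, the number of light sets is at most
\begin{equation}\label{eq:count}
e^{\lambda\varepsilon L^2}\prod_i(1+e^{-\lambda\omega_i})\le\exp\big(\varepsilon L^2(2+\log(1/\varepsilon))\big).
\end{equation}
We bound $f$ from above for all vectors, and from below for vectors with light support.

\textbf{Step I: upper bound.} Fix $Q$ with $\|Q\|_\op\le L^{-1/2}$. Then $\|Q\|_F\le1$ and $|\ip ZQ|\le2\sqrt L$, so Lemma~\ref{lem:basic}(a) gives $\PP(|\ip ZQ|>u)\le2e^{-u^2/C_0^2}$. Put $e_i=(|\ip{Z_i}Q|-C_0\sqrt{\omega_i})_+$. Then $\PP(e_i>u)\le2e^{-\omega_i}e^{-u^2/C_0^2}$, and so
\[
\E \exp\big(e_i^2/(2C_0^2)\big)\le1+2e^{-\omega_i}.
\]
By Markov's inequality, $\sum_ie_i^2\le10C_0^2L^2$ except with probability $e^{-3L^2}$. Take a union bound over a $1/2$-net of the operator-norm ball, of size at most $5^{L^2}$. With probability at least $1-e^{-L^2}$, we obtain
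\begin{equation}\label{eq:up}
f(v)\le C\Big(L\|v\|_2+\sum_i\sqrt{\omega_i}|v_i|\Big)\quad\text{for all }v .
\end{equation}
By Cauchy--Schwarz, $f(v)\le C_1L\|v\|_2$ whenever $v$ has light support.

\textbf{Step II: very sparse vectors.} By Lemma~\ref{lem:basic}(a), there is $a\in(0,1]$ such that $\E e^{as^HPs}\le e^r$ for every orthogonal projection $P$ of rank at most $r$. Let $r_0=\lfloor aL/16\rfloor$, and assume $n\le e^{aL/16}$.

Consider distinct indices $i_1,\dots,i_r$ with $r\le r_0$. Let $P_j$ project onto the span of $s_{i_1},\dots,s_{i_j}$, with $P_0=0$, and put $q_j=\|P_{j-1}s_{i_j}\|_2^2$. Successive conditioning gives
\[
\PP\Big(\sum_{j\le r}q_j>rL/4\Big)\le e^{r^2-arL/4}.
\]
There are at most $n^r$ tuples of length $r$. So, except with probability $2e^{-aL/8}$, all tuples of length $r\le r_0$ satisfy $\sum_{j\le r}q_j\le rL/4$.

Let $h$ have $r\le r_0$ nonzero entries, listed as $i_1,\dots,i_r$ in order of decreasing modulus. Put $Q=\sum_j\operatorname{sign}(h_{i_j})(P_j-P_{j-1})$. Then $\|Q\|_\op\le1$ and $|\tr Q|\le r\le L/4$. Since $s_{i_j}$ lies in the range of $P_j$,
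\[
\operatorname{sign}(h_{i_j})\ip{Z_{i_j}}Q\ge L-2q_j-r .
\]
The bound on $\sum q_j$ holds for every prefix of the tuple, so Abel summation gives $\sum_j|h_{i_j}|q_j\le L\|h\|_1/4$. Therefore
\begin{equation}\label{eq:head}
f(h)\ge\sqrt L\|h\|_1/4 .
\end{equation}

\textbf{Step III: vectors with light support.} Write $v=h+y$, where $h$ keeps the $r_0$ entries of largest modulus. We claim that, with probability at least $1-e^{-cL}$, every $v$ with light support satisfies
\begin{equation}\label{eq:low}
f(v)\ge c\big(\sqrt L\|h\|_1+L\|y\|_2\big).
\end{equation}
If $\|h\|_1\ge8C_1\sqrt L\|y\|_2$, this follows from $f(v)\ge f(h)-f(y)$ and Steps~I and~II. Otherwise, scale $v$ so that $\|y\|_2=1$. Since $\|y\|_\infty\le\|h\|_1/r_0$, we then have
\begin{equation}\label{eq:class}
\|h\|_1\le8C_1\sqrt L,\qquad\|y\|_2=1,\qquad\|y\|_\infty\le C/\sqrt L .
\end{equation}
It remains to show that $f(h+y)\ge cL$ for all such pairs.

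Fix $h,y$ with disjoint supports satisfying~\eqref{eq:class}. Condition on $X_0=\sum_ih_iZ_i$, and put $X=\sum_iy_iZ_i$. We have $\E\|X\|_F^2=L^2-L$, and Lemma~\ref{lem:basic}(c) gives $\E\|X\|_\op^3\le CL^{3/2}$. Also,
\[
\|X\|_F^2\le\|X\|_*\|X\|_\op\le\|X\|_*^{1/2}\big(L\|X\|_\op^3\big)^{1/2}.
\]
By Cauchy--Schwarz, $\E\|X\|_*\ge cL^{3/2}$. For an independent copy $X'$ of $X$, the triangle and Jensen inequalities give $2\E\|X_0+X\|_*\ge\E\|X-X'\|_*\ge\E\|X\|_*$. Thus the conditional mean of $f(h+y)$ is at least $3c_1L$ for an absolute $c_1>0$.

Since $\|s_i\|_2^2=L$, we can write
\[
f(h+y)=\max_{\|Q\|_\op\le L^{-1/2}}\Big[\ip{X_0}Q+\sum_i\Big(s_i^H\big(y_iQ+|y_i|L^{-1/2}I\big)s_i-y_i\tr Q-|y_i|\sqrt L\Big)\Big].
\]
The right-hand side is convex in $(s_i)_{i\in\operatorname{supp}y}$. On the product of the balls of radius $\sqrt L$, it is Lipschitz with constant $4\|y\|_2=4$. Such a function deviates from its mean by more than $u$ with probability at most $Ce^{-cu^2}$. This is Talagrand's inequality for Type~I, and concentration on products of spheres for Type~II~\cite{ledoux}. Hence
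\[
\PP\big(f(h+y)\le2c_1L\big)\le Ce^{-c_2L^2}.
\]

For each light set $T$, and each split of $T$ into supports for $h$ and $y$, take a net of the pairs satisfying~\eqref{eq:class}. Use mesh $\eta\sqrt L$ in the $\ell_1$ norm for $h$, and mesh $\eta$ in the $\ell_2$ norm for $y$. Passing to the nearest net point changes $f$ by at most $(2+C_1)\eta L$, which equals $c_1L$ for a suitable absolute $\eta$. Each $T$ contributes at most $C^{|T|}\le C^{\varepsilon L^2}$ points. By~\eqref{eq:count}, the total is at most $e^{c_2L^2/2}$ for small $\varepsilon$. A union bound proves~\eqref{eq:low}.

\textbf{Step IV: null vectors.} Let $v\ne0$ and $f(v)=0$. Put
\[
m=\sum_i\sqrt{\omega_i}|v_i|,\qquad \tau=\frac m{\varepsilon L^2},\qquad T=\{i:|v_i|>\tau\sqrt{\omega_i}\}.
\]
Then $\sum_{i\in T}\omega_i\le m/\tau$, so $T$ is light. Also $\|v_{T^c}\|_2^2\le\tau m=m^2/(\varepsilon L^2)$. By~\eqref{eq:up}, $f(v_T)=f(v_{T^c})\le Cm$. Write $v_T=h+y$ as in Step~III. Then~\eqref{eq:low} gives $\|h\|_1\le Cm/\sqrt L$ and $\|y\|_2\le Cm/L$. Finally,
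\[
\|v_\cS\|_1\le\|h\|_1+\sqrt{|\cS|}\,\big(\|y\|_2+\|v_{T^c}\|_2\big),
\]
which proves~\eqref{eq:nsp}.

\section{Proofs of Theorem~\ref{th:law} and Corollary~\ref{cor:law}}\label{app:law}

For each $b$, order the cells as in~\eqref{eq:Gamma}, and give the devices of cell $j_p$ the weight $\omega_i=\ell+2\log(2p)$. Then
\[
\sum_ie^{-\omega_i}\le Ne^{-\ell}\sum_p(2p)^{-2}\le L^2,\qquad \sqrt{\omega_i}\le2\sqrt{\ell\log(ep)} .
\]
After decreasing $c$, a union bound shows that~\eqref{eq:nsp} holds for all $B$ weight vectors with probability at least $1-e^{-cL}$. This event does not depend on the pattern.

Let $x\in\cN\cap\cC$. Let $m_j$ be the sum of $g_{ji}|x_i|$ over the devices of cell $j$, and let $m_j'$ be the same sum over its active devices. Put $m=\max_jm_j$ and $m'=\max_jm_j'$. By~\eqref{eq:null} and the signs of $x$, active and inactive devices contribute equally to $\sum_ig_{bi}|x_i|$. Hence
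\[
m_b\le2\sum_{i\text{ active}}g_{bi}|x_i|\le2\sum_j\kappa_{bj}m_j'\le2\Gamma m' .
\]
Now apply~\eqref{eq:nsp} to $v_i=g_{bi}x_i$, with $\cS$ the active set of cell $b$:
\[
m_b'\le\frac{C\sqrt{\max\{K,L\}\ell}}L\sum_p\sqrt{\log(ep)}\,\kappa_{bj_p}m_{j_p}\le\frac{C\Gamma\sqrt{\max\{K,L\}\ell}}L\,m .
\]
For small $c$, these inequalities give $m\le m/2$. Thus $x=0$, which proves Theorem~\ref{th:law}.

For the corollary, order the cells by distance from $z_b$. By packing, $|z_b-z_{j_p}|\ge c\sqrt p$ for $p\ge2$. A device of cell $j$ is within distance $1$ of $z_j$, and at distance at least $|z_b-z_j|/2$ from $z_b$. So $\kappa_{bj_p}\le(C/\sqrt p)^\gamma$, and for $\gamma>2$ we can take $\Gamma$ to depend only on $\gamma$. The case $BN=1$ is trivial. Otherwise $\ell\le3\log(BN)\le3c_\gamma L$, so Theorem~\ref{th:law} applies when $c_\gamma$ is small.

\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}

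We show that the inactive devices can reproduce the covariance of the active ones.

\begin{lemma}\label{lem:depth}
If $Y,Q\in\cH$ and $\|Y\|_\op\le c$, then $\PP(\ip ZQ\ge\ip YQ)\ge ce^{-C\|Y\|_F^2}$.
\end{lemma}
\begin{IEEEproof}
For Hermitian $F$ with $\|F\|_\op\le1/2$, let $\varphi(w)$ be the density of $\mathcal{CN}(0,I+F)$ relative to $\mathcal{CN}(0,I)$. Then $\E\varphi^2=\det(I-F^2)^{-1}\le e^{2\|F\|_F^2}$.

For Type~II, take $F=Y$ and $Q'=Q-\ip YQ I/L$. The event in question is $\{w^HQ'w\ge0\}$. Under $\mathcal{CN}(0,I+Y)$, this form has mean $\tr(Q'(I+Y))=0$. It is therefore a linear combination of independent centered exponential variables, and its fourth moment is at most nine times its squared variance. So it is nonnegative with probability at least $1/36$. By Cauchy--Schwarz, the probability under $\mathcal{CN}(0,I)$ is at least $36^{-2}/\E\varphi^2$.

For Type~I, take $F=\sin(\pi\operatorname{Re}Y)+\imath\sin(\pi\operatorname{Im}Y)$, with the sine applied entrywise. The operator norm is submultiplicative for entrywise products, so $\|F\|_\op\le2\sinh(\pi\|Y\|_\op)\le1/2$. Also $\|F\|_F\le\pi\|Y\|_F$. The arcsine formula for Gaussian signs gives $\E[\varphi Z]=2Y$.

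Normalize $\|Q\|_F=1$, and put $W=\ip ZQ$ and $u=\ip YQ$. By Lemma~\ref{lem:basic}(b), $\E W_+\ge2c'$ for an absolute $c'>0$. If $u\le c'$, then
\[
\PP(W\ge u)\ge\big(\E(W-c')_+\big)^2/\E W^2\ge c'^2.
\]
If $u>c'$, then H\"older's inequality gives
\[
c'<\E[\varphi(W-u)]\le\E[\varphi W\mathbf 1_{W\ge u}]\le(\E\varphi^2)^{1/2}(\E W^4)^{1/4}\,\PP(W\ge u)^{1/4}.
\]
Both cases imply the lemma.
\end{IEEEproof}

We use the $\varepsilon$-net theorem~\cite{behw}: for a class of VC dimension at most $\nu\le m$, and $pm\ge8$, the probability that $m$ i.i.d.\ points miss some member of measure at least $p$ is at most $2(2em/\nu)^\nu2^{-pm/2}$. Apply it to half-spaces of $\cH$ and the $m\ge N/2$ inactive devices of one cell, with $\nu=L^2$ and $p=L/\sqrt m$. Since $N/L^2$ is large, the failure probability is at most $e^{-L^2}$.

Our hypotheses give $\ell\le L$. If $Y\in\cH$ and $\|Y\|_\op\le c_3\sqrt{\ell/L}$ with $c_3$ small, then $\|Y\|_F^2\le c_3^2\ell$. By Lemma~\ref{lem:depth}, every closed half-space containing $Y$ has measure at least $ce^{-\ell/4}\ge p$, and so it contains an inactive $Z_i$. By separation, all such $Y$ lie in the convex hull of the inactive $Z_i$ of that cell.

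Now let $\lambda_i\ge0$ be fixed weights on active devices, with sum one and $\max_i\lambda_i\le1/K'$, where $K'\ell\ge CL^2$. Then $K'\ge L$. By Lemma~\ref{lem:basic}(c), with probability at least $1-2e^{-L}$,
\[
\Big\|\sum_i\lambda_iZ_i\Big\|_\op\le C'\sqrt{L/K'}\le c_3\sqrt{\ell/L}.
\]
We have proved the following.

\smallskip
\noindent$(*)$\ For such weights and any given cell, with probability at least $1-3e^{-L}$, the matrix $\sum_i\lambda_is_is_i^H$ is a convex combination of the matrices $s_ks_k^H$ of the inactive devices of that cell.
\smallskip

For (a), rescale the gain vectors of the cell to be equal, and apply $(*)$ with uniform weights on its $K$ active devices. The resulting linear relation is a nonzero element of $\cN\cap\cC$.

For (b), place every active device at distance $1/2$ from its BS. Place all inactive devices of cell $j$ at one point very close to $z_j$, and let $u_j$ be their common gain vector, rescaled to have $j$-th entry one. As the point approaches $z_j$, the vector $u_j$ tends to the $j$-th coordinate vector. If the points are close enough, every active device therefore satisfies
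\[
g_i=\sum_bc_{bi}u_b\qquad\text{with}\qquad g_{bi}/2\le c_{bi}\le2g_{bi}.
\]
For each $b$, we have $\max_ic_{bi}\le2^{\gamma+1}$ and $\sum_ic_{bi}\ge KI_\gamma/2$. Apply $(*)$ to cell $b$ with $\lambda_i$ proportional to $c_{bi}$ and $K'=KI_\gamma/2^{\gamma+2}$. With probability at least $1-3Be^{-L}$, there are $x_k\ge0$ such that
\[
\sum_{i\text{ active}}c_{bi}s_is_i^H=\sum_{k\text{ inactive in cell }b}x_ks_ks_k^H\qquad\text{for every }b.
\]
Set $x_i=-1$ for the active devices. Tensoring the $b$-th identity with $u_b$ and summing over $b$ shows that $x\in\cN\cap\cC$.

\section{Two Comparison Lemmas}\label{app:comp}

In this appendix and the next, Assumption~\ref{as:mu} holds, so $d/n\to\alpha$. Constants may depend on $B$, $\alpha$, $\mu$, and the bound $A$ introduced below.

We need one known RIP estimate~\cite[Theorem 5]{fengler}, which is based on~\cite{alpt}. Take $p\ge d$ independent vectors in $\R^d$ with Euclidean norm $\sqrt d$ and bounded sub-exponential norms. After division by $\sqrt d$, they have restricted isometry constant at most $1/2$ at order $cd/\log^2(ep/d)$, with probability at least $1-e^{-c\sqrt d}$.

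By Lemma~\ref{lem:basic}(b), this applies to the rescaled $Z_i$, with extra columns added if $n<d$. It gives the RIP of order $k\asymp n$. Splitting the indices into boundedly many blocks, we obtain, with probability at least $1-e^{-cL}$,
\begin{align}
\sum_i\ip{Z_i}Q^2&\le Cn\|Q\|_F^2\quad\text{for all Hermitian }Q,\label{eq:frame}\\
\|v\|_2&\le C\|v\|_1/\sqrt n\quad\text{whenever }\textstyle\sum_iv_iZ_i=0.\label{eq:kashin}
\end{align}
For~\eqref{eq:kashin}, let $T$ index the $k$ entries of largest modulus. The RIP and the dual form of~\eqref{eq:frame} give $\|v_T\|_2\le C\|v_{T^c}\|_2\le C\|v\|_1/\sqrt k$. The best constant in~\eqref{eq:frame} never exceeds $L^2$, so it has bounded moments. The same is true for i.i.d.\ standard Gaussian elements $G_i$ of $\cH$, which we take independent of the $Z_i$.

For a $B$-tuple $V$ of matrices, write $V[g]=\sum_bg_bV_b$ and $\|V\|^2=\sum_b\|V_b\|_F^2$. Let $\cK$ be the set of triples $\theta=(t,U,V)$, where $t\in\R^B$, the $U_b$ are Hermitian, $V_b\in\cH$, and $\|t\|_2,\|U_b\|_F,\|V_b\|_F\le A$. Let $\cK(r,\eta)$ be the subset on which $\operatorname{rank}U_b\le r$ and $\|V_b\|_\op\le\eta$ for all $b$. Define
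\[
y_i(\theta)=g_i^Tt+\ip{Z_i}{U[g_i]+V[g_i]},\qquad
\tilde y_i(\theta)=g_i^Tt+\ip{Z_i}{U[g_i]}+\ip{G_i}{V[g_i]} .
\]
Fix a margin $\kappa\in[0,1]$. For nonempty compact $\Theta\subseteq\cK$, put
\[
\cL(\Theta)=\min_{\theta\in\Theta}\frac1n\sum_i(\kappa-\sigma_iy_i(\theta))_+^2 ,
\]
and define $\tilde\cL(\Theta)$ in the same way from $\tilde y_i$.

\begin{lemma}\label{lem:univ}
Both $\cL(\Theta)$ and $\tilde\cL(\Theta)$ have variance $O(1/n)$. For every $r$ and $\zeta>0$ there is $\eta>0$ such that, for all large $L$ and all $\Theta\subseteq\cK(r,\eta)$,
\[
|\E\cL(\Theta)-\E\tilde\cL(\Theta)|\le\zeta .
\]
\end{lemma}
\begin{IEEEproof}
Resampling one device raises the minimum by at most $1/n$ times its new loss at the old minimizer. That loss has bounded second moment by Lemma~\ref{lem:basic}(b). The Efron--Stein inequality gives the variance bound.

\textit{A central limit theorem.} Let $L\to\infty$, and let $Q\in\cH$ and $u\in\mathbb C^L$ vary so that $\|Q\|_F$ and $\|u\|_2$ stay bounded and $\|Q\|_\op\to0$. We claim that
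\begin{equation}\label{eq:clt}
\E e^{\imath s^HQs+\imath\operatorname{Re}u^Hs}=e^{-\|Q\|_F^2/2}\,\E e^{\imath\operatorname{Re}u^Hs}+o(1).
\end{equation}
For Type~II, we may replace $s$ by $w$, because $\|w\|_2^2/L\to1$ in probability. In an eigenbasis of $Q$, the left-hand side becomes $\prod_k(1-\imath\lambda_k)^{-1}\exp\big(-|u_k|^2/(4(1-\imath\lambda_k))\big)$. Since $\sum_k\lambda_k=0$, this gives~\eqref{eq:clt}.

For Type~I, write $s^HQs=X^TFX$ and $\operatorname{Re}u^Hs=a^TX$, with $X$ uniform on $\{\pm1\}^{2L}$. Here $F$ is real symmetric with zero diagonal, $\|F\|_F^2=\|Q\|_F^2/2$, and $\|F\|_\op=\|Q\|_\op/2$. For $\lambda\in[0,1]$, put
\[
H=e^{\imath\lambda X^TFX+\imath a^TX},\qquad \phi(\lambda)=\E H,\qquad q_k=2\lambda(FX)_k+a_k .
\]
Averaging over $X_k$ alone, and using $|\sin q-q\cos q|\le q^2$, gives $\E_k[X_kH]=\imath q_k\E_kH+O(q_k^2)$. Hence
\[
\phi'(\lambda)=\imath\sum_k\E[(FX)_kX_kH]=-\E\big[(2\lambda\|FX\|_2^2+a^TFX)H\big]+O\Big(\sum_k\E|(FX)_k|q_k^2\Big).
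\]
Each row of $F$ has norm at most $\|F\|_\op$, so the error term is $O(\|F\|_\op)$ by Khintchine's inequality. The standard deviations of $\|FX\|_2^2$ and $a^TFX$ are also $O(\|F\|_\op)$. Thus $\phi'=-2\lambda\|F\|_F^2\phi+o(1)$, and integration gives~\eqref{eq:clt}.

Now fix $m$, and take $\theta_1,\dots,\theta_m\in\cK(r,\eta)$ with $\eta\to0$. The low-rank terms are continuous functions of boundedly many linear forms in $s_i$, with bounded coefficients. By~\eqref{eq:clt} and the Cram\'er--Wold device, the tight vectors $(y_i(\theta_k))_{k\le m}$ and $(\tilde y_i(\theta_k))_{k\le m}$ have the same weak limits along subsequences. So expectations of a fixed bounded continuous function of these vectors differ by $o(1)$, uniformly in $i$ and the $\theta_k$.

\textit{Replacement.} Replace $\Theta$ by a $\delta$-net of itself with at most $e^{Cn\log(1/\delta)}$ points. By~\eqref{eq:frame} and its Gaussian analogue, this changes the expectations by $O(\delta)$. Next replace the minimum by
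\[
-\frac1{\beta n}\log\sum_\theta\exp\Big(-\beta\sum_i(\kappa-\sigma_iy_i(\theta))_+^2\Big),
\]
at a cost of $C\log(1/\delta)/\beta$. Fix $\delta$, and then $\beta$, so that these errors are small compared with $\zeta$.

Exchange $y_i$ for $\tilde y_i$ one device at a time. Conditionally on the other devices, one exchange changes the expectation by $(\beta n)^{-1}(\E\log T-\E\log\tilde T)$. Here
\[
T=\int e^{-\beta(\kappa-\sigma_iy_i(\theta))_+^2}\,d\pi(\theta)\in(0,1]
\]
for a probability measure $\pi$ on the net, and $\tilde T$ is its analogue. By Jensen's inequality, $\log T$ and $\log\tilde T$ have bounded second moments. So, with arbitrarily small error, the logarithm can be truncated and then replaced by a polynomial on $[0,1]$ that does not depend on $\pi$. Each moment $\E T^m$ is an average of expectations of the kind treated above. Thus $\E\log T-\E\log\tilde T\to0$ uniformly in $i$ and $\pi$, as $\eta\to0$ and $L\to\infty$. Summing over the $n$ exchanges proves the lemma.
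\end{IEEEproof}

For $x,x'\in\R^n$ and $V,V'\in\cH^B$, define the $B\times B$ matrices
\[
S(x,x')=\frac1n\sum_ix_ix_i'\,g_ig_i^T,\qquad R(V,V')=\big(\ip{V_b}{V'_{b'}}\big)_{b,b'} .
\]
Write $S(x)=S(x,x)$ and $R(V)=R(V,V)$. A $B\times B$ matrix acts on $\cH^B$ by forming linear combinations of the components. Let $\xi_i$ be standard normal, and let $W$ be standard Gaussian in $\cH^B$, all independent of each other and of the $Z_i$. Given $S,R\succeq0$, put
\begin{align*}
\Phi(x,\theta)&=\frac1n\sum_ix_i\big(\tilde y_i(\theta)-\kappa\sigma_i\big),\\
\Psi(x,\theta)&=\frac1n\sum_ix_i\Big(g_i^Tt+\ip{Z_i}{U[g_i]}+\sqrt{g_i^TRg_i}\,\xi_i-\kappa\sigma_i\Big)+\frac{\ip{S^{1/2}W}V}{\sqrt n}.
\end{align*}

\begin{lemma}\label{lem:gordon}
Let $\|S\|_\op,\|R\|_\op\le A$ and $0<\delta\le1/2$. Let $\cX\subseteq\{\|x\|_2\le A\sqrt n\}$ and $\Theta\subseteq\cK$ be nonempty compact sets on which $\|S(x)-S\|_\op\le\delta$ and $\|R(V)-R\|_\op\le\delta$. With $e(\delta)=C\sqrt{\delta\log(1/\delta)}$,
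\[
\E\min_\cX\max_\Theta\Phi\ge\E\min_\cX\max_\Theta\Psi-e(\delta),\qquad
\E\max_\Theta\min_\cX\Phi\le\E\max_\Theta\min_\cX\Psi+e(\delta).
\]
\end{lemma}
\begin{IEEEproof}
Pass to nets of mesh $\delta\sqrt n$ in $\cX$ and $\delta$ in $\Theta$. This costs $O(\delta)$ and leaves $e^{Cn\log(1/\delta)}$ points. Condition on the $Z_i$, so that both processes are Gaussian with the same mean. Add to $\Phi$ an independent centered normal variable of variance $\tr(SR)/n$, which does not affect the expectations. The covariance of $\Phi$ minus that of $\Psi$ is then
\[
\frac1n\tr\big[(S-S(x,x'))(R-R(V,V'))\big]=\frac1{4n}\tr\big[S(x-x')\,R(V-V')\big]+O(\delta/n).
\]
The equality follows by polarization: $S(x,x')$ is symmetric, so only the symmetric part of $R(V,V')$ matters. The main term is nonnegative, and it vanishes if $x=x'$ or $\theta=\theta'$.

Consider the smoothed min-max
\[
F(\Phi)=-\frac1\beta\log\sum_x\Big(\sum_\theta e^{\beta\Phi(x,\theta)}\Big)^{-1}.
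\]
It is within $Cn\log(1/\delta)/\beta$ of the min-max. Its mixed second derivatives in entries with different $x$ are nonnegative, and the absolute values of all its second derivatives sum to at most $4\beta$. Gaussian interpolation therefore gives $\E F(\Phi)-\E F(\Psi)\ge-C\beta\delta/n$. The choice $\beta=n\sqrt{\log(1/\delta)/\delta}$ proves the first inequality. For the second, negate both processes and exchange the roles of $x$ and $\theta$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:pt}}\label{app:pt}

We use the elementary inequality
\begin{equation}\label{eq:trace}
g^TRg\le\tr(\Lambda^{-1}R)\;g^T\Lambda g .
\end{equation}
Given $(t,R)$, write $y_i'=g_i^Tt+\sqrt{g_i^TRg_i}\,\xi_i$. The symbol $o_P(1)$ denotes a term that tends to zero in probability. The suprema of $|\Psi|$ below have bounded second moments, so bounds in probability pass to expectations.

\subsection{Consistency When $\alpha>\alpha_*$}

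Choose $t$ and $R\succ0$ for which the supremum in~\eqref{eq:J} is less than $\alpha$. On the simplex, $g^TRg$ is bounded away from zero. So~\eqref{eq:trace} and Minkowski's inequality give $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:margin}
\E\frac{(\kappa-\sigma y)_+^2}{g^T\Lambda g}\le\alpha\tr(\Lambda^{-1}R)\qquad\text{for all }\Lambda\succ0 .
\end{equation}
With $A$ large in terms of $t$ and $R$, let
\[
\Theta_0=\{(t,0,V):\|V_b\|_\op\le A/\sqrt L\ \ \forall b\},\qquad \cX_0=\{x\in\cC:\|x\|_2\le\sqrt n\}.
\]
Both sets are convex, so the minimax theorem gives
\begin{equation}\label{eq:minimax}
\min_{\cX_0}\max_{\Theta_0}\Phi=\max_{\Theta_0}\min_{\cX_0}\Phi=-\tilde\cL(\Theta_0)^{1/2}.
\end{equation}

Fix a small $\delta>0$. There is a finite family of matrices $S\succ0$ of norm at most $2$, independent of $L$, such that the slices $\cX_S=\{x\in\cX_0:S-\delta I\preceq S(x)\preceq S\}$ cover $\cX_0$. Fix a nonempty slice, and let $\Theta_1=\{\theta\in\Theta_0:\|R(V)-R\|_\op\le\delta\}$. Let $\Lambda\succ0$ solve $\Lambda S\Lambda=\alpha R$, and consider
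\[
V=(\alpha d)^{-1/2}\Lambda S^{1/2}W .
\]
Then $R(V)\to R$ in probability. The matrix $\alpha^{-1/2}\Lambda S^{1/2}$ has norm $\|R\|_\op^{1/2}$, and $\|W_b\|_\op\le C\sqrt L$ with probability tending to one. So $\theta=(t,0,V)$ belongs to $\Theta_1$ with probability tending to one. The last term of $\Psi$ converges to $\tr(\Lambda S)=\alpha\tr(\Lambda^{-1}R)$. Since $\tr(\Lambda S)\ge\tr(\Lambda S(x))$, we have, uniformly on $\cX_S$,
\begin{align*}
\Psi(x,\theta)&\ge\frac1n\sum_i\Big[x_i(y_i'-\kappa\sigma_i)+\frac{x_i^2}2g_i^T\Lambda g_i\Big]+\frac\alpha2\tr(\Lambda^{-1}R)-o_P(1)\\
&\ge-\frac1{2n}\sum_i\frac{(\kappa-\sigma_iy_i')_+^2}{g_i^T\Lambda g_i}+\frac\alpha2\tr(\Lambda^{-1}R)-o_P(1)\ \ge\ -o_P(1).
\end{align*}
The last step uses the law of large numbers and~\eqref{eq:margin}.

By Lemma~\ref{lem:gordon}, $\E\min_{\cX_S}\max_{\Theta_1}\Phi\ge-e(\delta)-o(1)$. This min-max is $O(n^{-1/2})$-Lipschitz in $(G_i)$. By Gaussian concentration, it exceeds $-2e(\delta)$ on all slices with probability tending to one. As $\delta$ is arbitrary, \eqref{eq:minimax} shows that $\tilde\cL(\Theta_0)\to0$ in probability. This variable is bounded (take $V=0$), so it also tends to zero in mean. Lemma~\ref{lem:univ}, with $r=0$, gives $\E\cL(\Theta_0)\to0$.

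Thus there is a random $\theta\in\Theta_0$ whose errors $e_i=(\kappa-\sigma_iy_i(\theta))_+$ satisfy $\|e\|_2=o_P(\sqrt n)$. Let $x\in\cN\cap\cC$. Summing~\eqref{eq:null} over $b$ gives $\sum_ix_iZ_i=0$, so~\eqref{eq:kashin} applies to $x$. Therefore
\[
0=\sum_ix_iy_i(\theta)\ge\kappa\|x\|_1-\|e\|_2\|x\|_2\ge(\kappa-o_P(1))\|x\|_1 ,
\]
where the $o_P(1)$ term does not depend on $x$. Hence $\cN\cap\cC=\{0\}$ with probability tending to one.

\subsection{Inconsistency When $\alpha<\alpha_*$}

Set $\kappa=0$. By~\eqref{eq:null} and Gordan's theorem of the alternative, $\cN\cap\cC=\{0\}$ holds if and only if some $t\in\R^B$ and $P\in\cH^B$ satisfy
\begin{equation}\label{eq:cert}
\sigma_i\big(g_i^Tt+\ip{Z_i}{P[g_i]}\big)>0\qquad\text{for all }i .
\end{equation}
We show that, with probability tending to one, no such pair exists.

\textbf{Step I: singular $R$.} We claim that every $(t,R)\ne(0,0)$ with $R\succeq0$ admits $\Lambda\succ0$ with
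\begin{equation}\label{eq:gap}
J(t,R,\Lambda)>\alpha\tr(\Lambda^{-1}R).
\end{equation}
Suppose this fails for $(t,R)$. Put $R_\eta=R+\eta I$ and $\rho_\eta=\sqrt{g^TR_\eta g}$, and let $y_\eta$ be defined by~\eqref{eq:J} with $R_\eta$ in place of $R$. The variable
\[
e_\eta=\big((\sigma y_\eta)_--(\sigma y)_-\big)_+/\rho_\eta
\]
is at most $|\xi|(1-\rho_0/\rho_\eta)$. If $R\ne0$, then $\rho_0>0$ almost surely by Assumption~\ref{as:mu}. If $R=0$, then $J=0$ and $t\ne0$, so $\sigma g^Tt>0$ almost surely. In both cases, $e_\eta\to0$ almost surely as $\eta\downarrow0$, and hence in $L^2$. Minkowski's inequality and~\eqref{eq:trace} give, for all $\Lambda$,
\[
J(t,R_\eta,\Lambda)\le\big(\sqrt\alpha+(\E e_\eta^2)^{1/2}\big)^2\tr(\Lambda^{-1}R_\eta).
\]
This implies $\alpha_*\le\alpha$, a contradiction.

\textbf{Step II: a lower bound on the Gaussian loss.} For $a\in(0,1)$, let $\Theta(a,r)$ be the set of $\theta$ with $\operatorname{rank}U_b\le r$, $\|U\|\le1$, and $a^2\le\|t\|_2^2+\|V\|^2\le1$. We claim that there is $c_a>0$, independent of $r$, such that for every fixed $r$ and all large $L$,
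\begin{equation}\label{eq:loss}
\E\tilde\cL(\Theta(a,r))\ge c_a .
\end{equation}

Fix $(t,R)$ in the compact set $\{R\succeq0,\ a^2\le\|t\|_2^2+\tr R\le1\}$. Choose $\Lambda$ as in~\eqref{eq:gap}, and let $4\zeta>0$ be the difference between the two sides. Define
\[
x_i^*=\frac{\sigma_i(\sigma_iy_i')_-}{g_i^T\Lambda g_i},\qquad S=\E\frac{(\sigma y)_-^2\,gg^T}{(g^T\Lambda g)^2}.
\]
In probability, $S(x^*)\to S$ and $\frac1n\sum_ix_i^*y_i'\to-J$, where $J=J(t,R,\Lambda)=\tr(\Lambda S)$. Let
\[
\cX=\{x\in\cC:\|S(x)-S\|_\op\le\delta\}.
\]
It contains $x^*$ with probability tending to one. On $\cX$, we have $\|x\|_2^2=n\mathbf 1^TS(x)\mathbf 1=O(n)$. Let $\Theta_\delta$ consist of those $(t',U,V)\in\Theta(a,r)$ with $\|t'-t\|_2\le\delta$ and $\|R(V)-R\|_\op\le\delta$.

We bound $\Psi(x^*,\theta)$ uniformly on $\Theta_\delta$. Since $x^*$ is independent of the $Z_i$, Lemma~\ref{lem:basic}(c) gives
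\[
\frac1n\sum_ix_i^*\ip{Z_i}{U[g_i]}\le\frac{\sqrt r}n\sum_b\Big\|\sum_ix_i^*g_{bi}Z_i\Big\|_\op=o_P(1).
\]
Also,
\[
\frac{\ip{S^{1/2}W}V}{\sqrt n}\le\frac{\|\Lambda^{1/2}S^{1/2}W\|^2}{2d}+\frac d{2n}\tr(\Lambda^{-1}R(V))\le\frac J2+\frac\alpha2\tr(\Lambda^{-1}R)+O(\delta)+o_P(1).
\]
Hence $\Psi(x^*,\theta)\le-2\zeta+O(\delta)+o_P(1)$. Choose $\delta$ small, depending on $(t,R)$ but not on $r$. Then Lemma~\ref{lem:gordon} gives $\E\max_{\Theta_\delta}\min_\cX\Phi\le-\zeta$ for large $L$. On the other hand, Cauchy--Schwarz gives $\max_{\Theta_\delta}\min_\cX\Phi\ge-C\tilde\cL(\Theta_\delta)^{1/2}$. Thus $\E\tilde\cL(\Theta_\delta)\ge\zeta^2/C^2$. Finitely many such neighborhoods cover the compact set, and each loss concentrates by Lemma~\ref{lem:univ}. This proves~\eqref{eq:loss}.

\textbf{Step III: the low-rank part alone cannot separate.} Fix $r$. We claim that, uniformly over $U$ with $\|U\|\le1$ and $\operatorname{rank}U_b\le r$,
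\begin{equation}\label{eq:spike}
\frac1n\sum_i\big(\sigma_i\ip{Z_i}{U[g_i]}\big)_-\ge c_4\|\Pi U\|-o_P(1),
\end{equation}
where $c_4>0$ is independent of $r$. By Lemma~\ref{lem:basic}(b), the mean of the left-hand side is at least $\frac cn\sum_i\|\Pi U[g_i]\|_F$. This is at least $c_4\|\Pi U\|$ for large $L$, because $\|\Pi U[g_i]\|_F\le\|\Pi U\|$ and $\E gg^T\succ0$. By symmetrization and contraction, the expected uniform deviation from the mean is at most
\[
\frac{C\sqrt r}n\sum_b\E\Big\|\sum_i\varepsilon_ig_{bi}Z_i\Big\|_\op ,
\]
where the $\varepsilon_i$ are independent random signs. This tends to zero by Lemma~\ref{lem:basic}(c).

\textbf{Step IV: excluding all pairs.} Choose a small $a\le1/4$, and then a large integer $k\ge16$, as specified below. Choose $1=r_1<r_2<\dots<r_{k+1}$ inductively, so that Lemma~\ref{lem:univ} holds with $r=r_j$, $\zeta=c_a/2$, and $\eta=2/\sqrt{r_{j+1}}$. Let
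\[
\Theta^{j}=\Theta(a,r_j)\cap\cK\big(r_j,2/\sqrt{r_{j+1}}\big).
\]
By~\eqref{eq:loss} and Lemma~\ref{lem:univ}, with probability tending to one, $\cL(\Theta^j)\ge c_a/4$ for all $j\le k$. We work on this event, together with~\eqref{eq:frame} and~\eqref{eq:spike} for $r=r_k$.

Suppose that $(t,P)$ satisfies~\eqref{eq:cert}, and normalize $\|t\|_2^2+\|P\|^2=1$. Order the eigenvalues of each $P_b$ by decreasing modulus. For some $j\le k$, the eigenvalues in positions $r_j+1,\dots,r_{j+1}$ have total squared sum at most $1/k$, where the total is over all $b$. Let $U_b$ be the part of $P_b$ on its first $r_j$ eigenvalues. Let $V_b$ be the projection onto $\cH$ of the part beyond position $r_{j+1}$. Then
\[
\|V_b\|_\op\le2/\sqrt{r_{j+1}},\qquad\|P-\Pi U-V\|\le k^{-1/2}.
\]
By~\eqref{eq:cert} and~\eqref{eq:frame}, the triple $\theta=(t,U,V)$ satisfies
\begin{equation}\label{eq:small}
\frac1n\sum_i(\sigma_iy_i(\theta))_-^2\le C/k .
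\end{equation}
If $\|t\|_2^2+\|V\|^2\ge a^2$, then $\theta\in\Theta^j$. This contradicts~\eqref{eq:small} once $C/k<c_a/4$. Otherwise, $\|\Pi U\|\ge1-\sqrt2a-k^{-1/2}\ge1/3$. Then~\eqref{eq:spike} and~\eqref{eq:frame} give
\[
\frac1n\sum_i(\sigma_iy_i(\theta))_-\ge\frac{c_4}3-Ca-o_P(1).
\]
We choose $a$ so that $Ca\le c_4/6$. For large $k$, this also contradicts~\eqref{eq:small}. So no pair satisfies~\eqref{eq:cert}, and Theorem~\ref{th:pt} follows.

\section{Proof of Corollary~\ref{cor:pt}}\label{app:cor}

For $R\succ0$, put $\tau(g)=g^Tt/\sqrt{g^TRg}$. Taking $\Lambda=R$ in~\eqref{eq:J} gives
\begin{equation}\label{eq:lamR}
B\sup_\Lambda\frac{J(t,R,\Lambda)}{\tr(\Lambda^{-1}R)}\ge\E\psi_\epsilon(\tau(g))\ge\delta_*(\epsilon).
\end{equation}
This proves (b). For $B=1$, the ratio equals $\psi_\epsilon(t/\sqrt R)$ for every $\Lambda$, which proves (a).

For (c), suppose that $B\alpha_*=\delta_*(\epsilon)$. The function $\psi_\epsilon$ is positive and strongly convex. Its minimizer $\tau_*$ is nonzero, because $\psi_\epsilon'(0)=2(2\epsilon-1)\E\xi_+\ne0$. Take a minimizing sequence in~\eqref{eq:J}, normalized by $\|t\|_2^2+\tr R=1$, and pass to a subsequence with limit $(t,R)$. By continuity,
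\[
J(t,R,\Lambda)\le\alpha_*\tr(\Lambda^{-1}R)\qquad\text{for all }\Lambda\succ0 .
\]
By~\eqref{eq:lamR}, $\tau(g)$ tends to $\tau_*$ in probability along the sequence. So the limit satisfies $g^Tt=\tau_*\sqrt{g^TRg}$ almost surely. The hypothesis on quadratic forms forces $R=tt^T/\tau_*^2$, which has rank one. Moreover,
\[
J(t,R,\Lambda)=\delta_*(\epsilon)\,\E\frac{g^TRg}{g^T\Lambda g}.
\]
Take $\Lambda=R+\eta I$ and let $\eta\downarrow0$. Both this expectation and $\tr(\Lambda^{-1}R)$ tend to one. Hence $\delta_*(\epsilon)\le\alpha_*=\delta_*(\epsilon)/B$, which is impossible for $B\ge2$.

\begin{thebibliography}{99}
\bibitem{hjc} S. Haghighatshoar, P. Jung, and G. Caire, ``Improved scaling law for activity detection in massive MIMO systems,'' in \emph{Proc. IEEE ISIT}, 2018.
\bibitem{fengler} A. Fengler, S. Haghighatshoar, P. Jung, and G. Caire, ``Non-Bayesian activity detection, large-scale fading coefficient estimation, and unsourced random access with a massive MIMO receiver,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, 2021.
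\bibitem{chen22} Z. Chen, F. Sohrabi, Y.-F. Liu, and W. Yu, ``Phase transition analysis for covariance-based massive random access with massive MIMO,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.
\bibitem{csy} Z. Chen, F. Sohrabi, and W. Yu, ``Sparse activity detection in multi-cell massive MIMO exploiting channel large-scale fading,'' \emph{IEEE Trans. Signal Process.}, vol.~69, 2021.
\bibitem{wlwy} Z. Wang, Y.-F. Liu, Z. Wang, and W. Yu, ``Covariance-based activity detection in cooperative multi-cell massive MIMO: Scaling law and efficient algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024; arXiv:2311.15299.
\bibitem{fj} A. Fengler and P. Jung, ``On the restricted isometry property of centered self Khatri-Rao products,'' arXiv:1905.09245, 2019.
\bibitem{alpt} R. Adamczak, A. E. Litvak, A. Pajor, and N. Tomczak-Jaegermann, ``Restricted isometry property of matrices with independent columns and neighborly polytopes by random sampling,'' \emph{Constr. Approx.}, vol.~34, 2011.
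\bibitem{luo} S. Luo, J. Ma, C. Xu, and X. Wang, ``Precise analysis of covariance identifiability for activity detection in grant-free random access,'' arXiv:2406.01138, 2024.
\bibitem{berinde} R. Berinde, A. C. Gilbert, P. Indyk, H. Karloff, and M. J. Strauss, ``Combining geometry and combinatorics: A unified approach to sparse signal recovery,'' in \emph{Proc. Allerton Conf.}, 2008.
\bibitem{guedon} O. Gu\'edon, F. Krahmer, C. K\"ummerle, S. Mendelson, and H. Rauhut, ``On the geometry of polytopes generated by heavy-tailed random vectors,'' \emph{Commun. Contemp. Math.}, vol.~24, 2022.
\bibitem{gordon} Y. Gordon, ``Some inequalities for Gaussian processes and applications,'' \emph{Israel J. Math.}, vol.~50, 1985.
\bibitem{akh} D. Akhtiamov, D. Bosch, R. Ghane, K. N. Varma, and B. Hassibi, ``A novel Gaussian min-max theorem and its applications,'' arXiv:2402.07356, 2024.
\bibitem{ms} A. Montanari and B. Saeed, ``Universality of empirical risk minimization,'' in \emph{Proc. COLT}, 2022.
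\bibitem{bm} A. S. Bandeira and A. Maillard, ``Exact threshold for approximate ellipsoid fitting of random points,'' \emph{Electron. J. Probab.}, 2025.
\bibitem{mrss} A. Montanari, F. Ruan, B. Saeed, and Y. Sohn, ``Universality of max-margin classifiers,'' arXiv:2310.00176, 2023.
\bibitem{mw} T. Misiakiewicz and G. G. Wen, ``The sharp SAT/UNSAT phase transition in random ellipsoid fitting,'' arXiv:2608.10184, 2026.
\bibitem{ks} F. Koehler and Y. Sohn, ``Universality and sharp thresholds for ellipsoid fitting,'' arXiv:2608.27372, 2026.
\bibitem{vershynin} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., 2001.
\bibitem{behw} A. Blumer, A. Ehrenfeucht, D. Haussler, and M. K. Warmuth, ``Learnability and the Vapnik-Chervonenkis dimension,'' \emph{J. ACM}, vol.~36, 1989.
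\end{thebibliography}

\end{document}
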